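\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\oD}{\overline D}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{Int}
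\allowdisplaybreaks

\begin{document}
\title{Well-posedness and Propagation of Chaos for Stochastic Variational Inequalities with Measurable Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the theorem of Zvonkin and Veretennikov holds for stochastic variational inequalities (SVIs). In any dimension, and for any maximal monotone operator whose domain has interior points, a locally bounded Borel drift and a locally Lipschitz nondegenerate diffusion coefficient give pathwise uniqueness from every initial point. Under the usual nonexplosion condition there is a global strong solution. No regularity of the operator or of its domain is assumed. We deduce that McKean--Vlasov SVIs with bounded measurable interaction and their particle systems are strongly well posed, and that propagation of chaos holds pathwise. For additive noise and a convex potential with bounded domain, the strong error is $O(N^{-1/2})$.
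\end{abstract}

\textbf{MSC-classification}: 60H10; 49J53; 47H05; 60K35.

\section{Introduction}
Section \ref{sec:background} describes the problem and earlier work, Section \ref{sec:contributions} the results and the method, and Section \ref{sec:organization} the layout.

\subsection{Background}\label{sec:background}
A stochastic variational inequality (SVI) is an It\^o equation with an additional multivalued term,
\begin{equation}\label{svi}
dX_t\in b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t-A(X_t)\,dt .
\end{equation}
Here $A$ is a maximal monotone operator on $\R^d$ and $B$ is an $m$-dimensional Brownian motion. The main example is the subdifferential $A=\partial\psi$ of a lower semicontinuous convex function. It includes normal reflection in a convex set \citep{Tanaka} and repelling particles that may collide \citep{CL}. For Lipschitz coefficients, \eqref{svi} is strongly well posed as soon as the domain of $A$ has interior points \citep{Cepa,PR}. The uniqueness proof applies It\^o's formula to the squared distance between two solutions and discards the contribution of $A$, which has a sign.

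When $A=0$, nondegenerate noise allows much rougher drifts. \citet{Zvonkin} in dimension one and \citet{Ver} in all dimensions proved strong well-posedness for bounded Borel $b$, and \citet{KR} treated integrable singularities. These proofs remove the drift by a change of variables.

The two methods conflict. For $d\ge2$ the change of variables destroys the monotonicity of $A$; see the beginning of Section 2 in \citet{Wang}. Results for measurable drift have therefore required either dimension one \citep{Zhang94} or regularity of the constraint. \citet{YZ} solved the problem for reflection in a bounded $C^3$ domain with $\sigma=I$. \citet{Wang} allowed singular drifts and variable $\sigma$ when $d=1$ or the boundary is $C^2$ with Lipschitz second derivatives. \citet{DFRV} treated convex potentials with additive noise, even in Hilbert space. They assume a square integrable gradient and a condition on the second derivative, and they obtain uniqueness for almost every initial point.

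The same division appears for McKean--Vlasov SVIs (MVSVIs), in which the coefficients depend on the law of the solution. Reflected equations of this type go back to \citet{Sznitman}. General convex domains were treated by \citet{Adams} under one-sided Lipschitz conditions. \citet{NW} studied arbitrary convex potentials on the line, with locally Lipschitz drift and locally H\"older diffusion coefficient. Their aim was strong well-posedness and propagation of chaos (POC) under minimal regularity. Without a constraint, POC is known for bounded measurable interactions, both in law \citep{Lacker,JW} and pathwise \citep{HRZ}.

\subsection{Our contributions}\label{sec:contributions}

\subsubsection{Well-posedness}
Theorem \ref{thm:svi} shows that Veretennikov's hypotheses on $b$ and $\sigma$ suffice for \eqref{svi}, with no condition on $A$ beyond the one in C\'epa's Lipschitz theory. Thus $b$ is Borel and locally bounded, $\sigma$ is locally Lipschitz and nondegenerate, and $A$ is any maximal monotone operator whose domain has interior points. The initial point is arbitrary and may lie on the boundary. The theorem covers, for example:
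\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item singular potentials such as $\psi(x)=-\gamma\sum_{i<j}\log(x_j-x_i)$ on $\{x_1<\dots<x_d\}$, for every $\gamma>0$, including the range in which particles collide;
\item operators that are not gradients, such as those of constrained convex--concave games;
\item normal reflection in any convex domain, with any locally Lipschitz elliptic $\sigma$.
\end{enumerate}
Theorem \ref{thm:mv} gives the corresponding result for the MVSVI
\begin{equation}\label{mvsvi}
dX_t\in b(t,X_t,\mu_t)\,dt+\sigma(t,X_t)\,dB_t-A(X_t)\,dt,\qquad \mu_t=\mathrm{Law}(X_t),
\end{equation}
with an interaction kernel that is only bounded and Borel.

The proof does not transform the equation. We regularize all coefficients at a scale $\eps$ and differentiate the solution with respect to $\eps$. Three ideas control this derivative.

First, Proposition \ref{prop:linear} bounds solutions of linear equations whose matrix is a divergence plus a dissipative term. A corrector is applied to a \emph{scalar} function, the squared norm of the second moment matrix, so the dissipative term keeps its sign. The price is a factor $\eps^{-C\ell}$, where $\ell$ is elapsed time plus the variation of the finite variation part of the solution.

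Second, we center the Yosida approximation on the deterministic trajectory. Its error is then a positive power of $\eps$ for every operator and every initial point (Proposition \ref{prop:penal}).

Third, a continuity argument in $\eps$ gives a random time interval on which $\ell$ is small for all small $\eps$ at once. There the gain exceeds the loss, and the approximations converge almost surely.

Several tools are borrowed. Deducing pathwise uniqueness from a strong construction and uniqueness in law follows \citet{Cherny} and \citet{MMNPZ}. Closed parabolic systems for moments of derivatives, estimated by integration by parts, appear in \citet{BFGM}. The corrector is a form of the It\^o--Tanaka trick \citep{FGP}, and its logarithmic gradient bound is of the type introduced by \citet{BG}.

We use nondegeneracy and local boundedness throughout. Our results therefore do not contain the degenerate one-dimensional theory of \citet{NW}, nor the unbounded singularities that \citet{Wang} allows in smooth domains.

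\subsubsection{Propagation of chaos}
The particle system associated with \eqref{mvsvi} is
\begin{equation}\label{particles}
dX^{N,i}_t\in b(t,X^{N,i}_t,\mu^N_t)\,dt+\sigma(t,X^{N,i}_t)\,dB^i_t-A(X^{N,i}_t)\,dt,\qquad
\mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{N,j}_t}.
\end{equation}
It is strongly well posed (Theorem \ref{thm:particles}). Let $\overline X^i$ solve \eqref{mvsvi} with the initial value and the noise of the $i$th particle. Theorem \ref{thm:poc} shows that $\E\sup_{t\le T}|X^{N,i}_t-\overline X^i_t|\to0$. This is the form of POC considered by \citet{NW}, now in every dimension and without continuity of the drift in the state. When $\sigma=I$ and $A=\partial\psi$ has bounded domain, a Fisher information estimate removes the loss in Proposition \ref{prop:linear}. We then obtain the rate $N^{-1/2}$ that is classical for Lipschitz kernels. We do not prove a rate in the general case.

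\subsection{Organization of the paper}\label{sec:organization}
Section \ref{sec:classical} collects the results we quote. Section \ref{sec:wp} treats \eqref{svi} and \eqref{mvsvi}, and Section \ref{sec:poc} treats \eqref{particles}.

We write $D(A)$ for the domain of $A$ and $\oD$ for its closure. The norm $|\cdot|$ is Euclidean or Hilbert--Schmidt, $\|\cdot\|$ is the supremum norm, and $\langle v\rangle=(1+|v|^2)^{1/2}$. A function of $(t,x)$ is called \emph{regular} if it is Borel, smooth in $x$, and bounded together with each $x$-derivative. Constants $C$ may change from line to line and never depend on $\eps$ or $N$.

\section{Classical results}\label{sec:classical}

\begin{theorem}[{\citealp[Chapters II and III]{Brezis}}]\label{thm:brezis}
Let $A$ be maximal monotone on $\R^d$ with $\Int D(A)\ne\emptyset$.
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item $A$ is locally bounded on $\Int D(A)$. For $\lambda>0$ and $x\in\R^d$ there is exactly one $y=:A_\lambda x$ with $y\in A(x-\lambda y)$. The map $A_\lambda$ is monotone and $\lambda^{-1}$-Lipschitz, and $I-\lambda A_\lambda$ is $1$-Lipschitz.
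\item For $x\in\oD$ there is a unique continuous path $z_t=S_tx$ with $z_0=x$ that is locally Lipschitz on $(0,\infty)$ and whose right derivative satisfies $-\dot z_t\in A(z_t)$ for all $t>0$. The function $|\dot z_t|$ is nonincreasing and locally integrable on $[0,\infty)$. The map $S_t$ is $1$-Lipschitz, and it is the pointwise limit on $\oD$ of the flows of $-A_\lambda$ as $\lambda\to0$.
\end{enumerate}
\end{theorem}

We need three consequences. The definition of $A_\lambda$ gives
\begin{equation}\label{resolvent}
A_\lambda\big(x+(\lambda-\eps)A_\eps x\big)=A_\eps x .
\end{equation}
With $p=A_\lambda x$ and $q=A_\eps x'$, monotonicity gives
\begin{equation}\label{shear}
(x-x')\cdot(p-q)\ge\lambda|p-q|^2+(\lambda-\eps)\,q\cdot(p-q)\ge-\frac{(\lambda-\eps)^2}{4\lambda}|q|^2 .
\end{equation}
Finally, suppose that $0\in\Int D(A)$ and $0\in A(0)$. Choose a closed ball of radius $r_0$ about $0$, contained in $D(A)$, on which $A$ is bounded by some $m_0$. Testing monotonicity at the point $r_0y^*/|y^*|$ gives
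\begin{equation}\label{coercive}
r_0|y^*|\le y\cdot y^*+m_0(|y|+r_0),\qquad y^*\in A(y).
\end{equation}
Since $|y-\lambda A_\lambda y|\le|y|$, this also holds for $y^*=A_\lambda y$.

\begin{theorem}[\citealp{Cepa}; {\citealp[Chapter 4]{PR}}]\label{thm:cepa}
Let $A$ be as in Theorem \ref{thm:brezis}. If $b$ and $\sigma$ are bounded, Borel, and Lipschitz in $x$ uniformly in $t$, then \eqref{svi} has a pathwise unique strong solution for every initial value in $\oD$. For $A=\partial\psi$ it is the limit in probability of the solutions obtained by replacing $A$ with $A_\lambda$.
\end{theorem}

\begin{theorem}[\citealp{Krylov}]\label{thm:krylov}
Let $Y_t=Y_0+V_t+\int_0^t\Sigma_s\,dB_s$, where $V$ is continuous and adapted, $V_0=0$, and the expected variation of $V$ on $[0,T]$ is at most $K$. Suppose $|\Sigma|\le K$ and $\Sigma\Sigma^\top\ge K^{-1}I$. If $\tau_R$ is the exit time of $Y$ from $\{|x|<R\}$, then for Borel $f\ge0$,
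\[
\E\int_0^{T\wedge\tau_R}f(t,Y_t)\,dt\le C(d,K,R,T)\,\|f\|_{L^{d+1}([0,T]\times\{|x|<R\})}.
\]
\end{theorem}

\begin{theorem}[Heat kernel gradient bounds; see \citealp{MPZ}]\label{thm:heat}
Let $a$ be regular and symmetric, with $K^{-1}I\le a\le KI$ and $|\nabla a|\le K$. Let $P_{t,s}$ be the transition operators of $L_0=\frac12\dv(a\nabla\,\cdot\,)$. For $0<s-t\le1$ and bounded smooth $f$, $F$ with bounded derivatives,
\[
\|\nabla P_{t,s}f\|\le C(s-t)^{-1/2}\|f\|,\qquad \|P_{t,s}\dv F\|\le C(s-t)^{-1/2}\|F\|,
\]
where $C=C(d,K)$.
\end{theorem}

The first bound is the integrated Gaussian estimate for the gradient of the kernel in its initial point. Since $L_0$ is symmetric, time reversal gives the same estimate in the terminal point. This yields the second bound.

\begin{theorem}[\citealp{OV}; {\citealp[Chapter 11]{AGS}}]\label{thm:hwi}
Let $V$ be smooth and convex, with bounded derivatives of order at least two and with $e^{-2V}$ integrable. Let $p_t$ be the density of the solution of $dX=-\nabla V(X)\,dt+dB$, $X_0=x$. Put $\mathcal I(t)=\int|\nabla\log p_t+2\nabla V|^2p_t\,dy$. Then $\mathcal I$ is finite and nonincreasing on $(0,\infty)$, $t^2\mathcal I(t)$ is bounded near $0$, and
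\[
\frac12\int_t^s\mathcal I(r)\,dr\le W_2(p_t,p_s)\sqrt{\mathcal I(t)},\qquad 0<t<s,
\]
where $W_2$ is the quadratic Wasserstein distance.
\end{theorem}

The left side is the decrease of relative entropy, and the inequality is the HWI inequality.

\begin{lemma}[\citealp{JM}]\label{lem:stable}
Suppose $(Y^n,W)\to(Y,W)$ in law on a product of Polish spaces. Then $\E F(Y^n,W)\to\E F(Y,W)$ for every bounded Borel $F$ that is continuous in its first argument. In particular, if $Y$ is a Borel function of $W$, then $Y^n\to Y$ in probability.
\end{lemma}

\section{Well-posedness}\label{sec:wp}
Section \ref{sec:svi} contains the main theorem. Section \ref{sec:mv} applies it to the MVSVI.

\subsection{Well-posedness of the SVI}\label{sec:svi}

\begin{definition}\label{def:sol}
On a filtered probability space satisfying the usual conditions and carrying a Brownian motion $B$, a solution of \eqref{svi} is a pair $(X,\phi)$ of continuous adapted processes such that almost surely:
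\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item $X_t\in\oD$ for all $t$, and $\phi$ has locally finite variation with $\phi_0=0$;
\item $X_t=X_0+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s-\phi_t$;
\item the measure $(X_t-y)\cdot(d\phi_t-y^*dt)$ is nonnegative whenever $y^*\in A(y)$.
\end{enumerate}
The solution is strong if it is adapted to the augmented filtration of $(X_0,B)$.
\end{definition}

\begin{remark}\label{rem:paths}
Differentiate the measures in (3) with respect to $dt+d|\phi|$ and use a countable dense subset of the graph of $A$. This shows that $(y,y^*)$ may depend measurably on $t$, provided $y$ is locally bounded and $y^*$ is locally integrable. Hence the definition agrees with that of \citet{Cepa}. For $A=\partial\psi$ it is equivalent to the usual variational inequality \citep{PR}.
\end{remark}

\begin{assumption}\label{ass:svi}
The operator $A$ is maximal monotone and $0\in\Int D(A)$. The coefficients $b:\R_+\times\R^d\to\R^d$ and $\sigma:\R_+\times\R^d\to\R^{d\times m}$ are Borel. For each $R$ there is $K_R$ such that:
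\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item for $t,|x|,|y|\le R$, the following bounds hold with $K=K_R$:
\begin{equation}\label{bounds}
|b(t,x)|+|\sigma(t,x)|\le K,\quad|\sigma(t,x)-\sigma(t,y)|\le K|x-y|,\quad\sigma\sigma^\top(t,x)\ge K^{-1}I;
\end{equation}
\item $2x\cdot b(t,x)+|\sigma(t,x)|^2\le K_R(1+|x|^2)$ for $t\le R$ and all $x$.
\end{enumerate}
\end{assumption}

Any interior point of $D(A)$ can serve as the origin. Subtracting an element of $A(0)$ from both $A$ and $b$, we assume from now on that $0\in A(0)$.

\begin{theorem}\label{thm:svi}
Under Assumption \ref{ass:svi}, for every initial value $X_0$ in $\oD$, equation \eqref{svi} has a strong solution, and pathwise uniqueness holds. Every solution satisfies $X=\Phi(X_0,B)$, where the Borel map $\Phi$ depends only on the coefficients and the law of $X_0$. Condition (2) is not needed for pathwise uniqueness.
\end{theorem}

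The proof rests on two propositions. The first concerns a system on $\R^d\times\R^n$ with regular coefficients:
\begin{equation}\label{linear}
\begin{aligned}
dX_t&=v(t,X_t)\,dt+\sigma(t,X_t)\,dB_t,\\
dZ_t&=\beta(t,X_t)Z_t\,dt+\sum_{k=1}^m\gamma_k(t,X_t)Z_t\,dB^k_t,\qquad \beta=\sum_{j=1}^d\partial_jG_j+H .
\end{aligned}
\end{equation}
Here $G_j$, $H$ and $\gamma_k$ are $n\times n$ matrices. No monotonicity of $v$ is assumed.

\begin{proposition}\label{prop:linear}
There are $T_0\in(0,1]$ and $C_0\ge2$, depending only on $d,m,n,K$, with the following property. Let $\varrho\ge2$ and let $\kappa\ge0$ be regular. Suppose that
\begin{gather*}
|\sigma|+|\nabla\sigma|+\sum_k|\gamma_k|+\sum_j|G_j|\le K,\qquad\sigma\sigma^\top\ge K^{-1}I,\\
|v|+\sum_j|\nabla G_j|+|H|+\kappa\le\varrho,\qquad\zeta\cdot H\zeta\le\kappa|\zeta|^2\quad(\zeta\in\R^n).
\end{gather*}
Then for deterministic initial values and $T\le T_0$,
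\[
\E\Big[\exp\Big(-\int_0^T\big(2\kappa+C_0\langle v\rangle\log\varrho\big)(t,X_t)\,dt\Big)|Z_T|^2\Big]\le\sqrt{2n}\,|Z_0|^2 .
\]
\end{proposition}

\begin{proof}
Put $\Lambda=C_0\log\varrho\ge1$, $c=2\kappa+\Lambda\langle v\rangle$ and $a=\sigma\sigma^\top$. Let $L=\frac12\tr(a\nabla^2)+v\cdot\nabla$, and let $L_0$, $P_{t,s}$ be as in Theorem \ref{thm:heat}. In this proof $C$ depends only on $d,m,n,K$, and supremum norms are taken over $[0,T]\times\R^d$, with $T\le1$.

Define a symmetric matrix $Q(t,x)$ by
\[
\zeta\cdot Q(t,x)\zeta=\E\big[e^{-\int_t^Tc(s,X_s)ds}\,|Z_T|^2\,\big|\,X_t=x,\ Z_t=\zeta\big].
\]
The function $Q$ is regular and Lipschitz in $t$, and $Q(T)=I$. For almost every $t$ it solves the backward equation
\begin{equation}\label{Qeq}
(\partial_t+L)Q=cQ-\beta^\top Q-Q\beta-\sum_k\gamma_k^\top Q\gamma_k-\sum_{j,k}\sigma_{jk}\big(\gamma_k^\top\partial_jQ+\partial_jQ\,\gamma_k\big).
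\end{equation}
It suffices to prove that $u:=|Q|^2$ satisfies $\|u\|\le2n$.

\step{1} \emph{A polynomial gradient bound.} By \eqref{Qeq},
\[
|(\partial_t+L_0)Q|\le C\varrho\,(|\nabla Q|+\Lambda|Q|).
\]
Apply Duhamel's formula on $[t,(t+h)\wedge T]$, $h\le1$, and Theorem \ref{thm:heat}. If the right endpoint is $T$, the terminal term is constant and has zero gradient. In either case,
\[
\|\nabla Q\|\le Ch^{-1/2}\|Q\|+C\varrho\sqrt h\,(\|\nabla Q\|+\Lambda\|Q\|).
\]
Taking $\sqrt h$ to be a small multiple of $1/\varrho$ gives
\begin{equation}\label{gradQ}
\|\nabla Q\|\le C(\varrho+\Lambda)\|Q\|.
\end{equation}

\step{2} \emph{A scalar inequality.} We have
\[
(\partial_t+L)u=2\tr\big(Q\,(\partial_t+L)Q\big)+\sum_{i,j}a_{ij}\tr(\partial_iQ\,\partial_jQ).
\]
The last sum is at least $K^{-1}|\nabla Q|^2$. The terms of \eqref{Qeq} containing $\beta$ contribute $-4\tr(Q\beta Q)$. Since $Q$ is symmetric,
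\[
\tr(QHQ)=\sum_i(Qe_i)\cdot H(Qe_i)\le\kappa u .
\]
Define a vector field $F$ by $F_j=\tr(QG_jQ)$. Then
\[
\Big|\sum_j\tr(Q\,\partial_jG_j\,Q)-\dv F\Big|\le C|Q||\nabla Q|.
\]
The terms containing $\gamma_k$ contribute at most $C(u+|Q||\nabla Q|)$ in absolute value. Young's inequality now gives
\begin{equation}\label{scalar}
(\partial_t+L)u\ge\frac1{2K}|\nabla Q|^2+(2c-4\kappa-C)u-4\dv F .
\end{equation}
As $2c-4\kappa=2\Lambda\langle v\rangle$, for $C_0$ large we obtain
\begin{equation}\label{scalar2}
(\partial_t+L-\Lambda\langle v\rangle)u\ge-4\dv F .
\end{equation}

\step{3} \emph{The corrector.} Let $U(t)=4\int_t^TP_{t,s}\dv F(s)\,ds$. Then $(\partial_t+L_0)U=-4\dv F$ and $U(T)=0$. We have $\|F\|\le C\|u\|$, and \eqref{gradQ} gives $\|\dv F\|\le C(\varrho+\Lambda)\|u\|$. Use the two bounds of Theorem \ref{thm:heat} on the two halves of $[t,s]$, or the first bound on the whole interval. This gives
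\[
\|\nabla P_{t,s}\dv F(s)\|\le C\|u\|\min\Big\{\frac1{s-t},\frac{\varrho+\Lambda}{\sqrt{s-t}}\Big\}.
\]
Consequently
\[
\|U\|\le C\sqrt T\,\|u\|,\qquad\|\nabla U\|\le C\log(\varrho+\Lambda)\,\|u\| .
\]
The operator $L-L_0$ is of first order, with coefficient bounded by $C\langle v\rangle$. Hence \eqref{scalar2} gives
\[
(\partial_t+L-\Lambda\langle v\rangle)(u-U)\ge-\Lambda\langle v\rangle\big(\|U\|+C\Lambda^{-1}\|\nabla U\|\big).
\]
Apply It\^o's formula with killing rate $\Lambda\langle v\rangle$. Since
\[
\int_t^T\Lambda\langle v\rangle\,e^{-\int_t^s\Lambda\langle v\rangle}ds\le1
\]
along every path, we find $u-U\le n+\|U\|+C\Lambda^{-1}\|\nabla U\|$. Therefore
\[
\|u\|\le n+C\Big(\sqrt T+\frac{\log(\varrho+\Lambda)}{\Lambda}\Big)\|u\| .
\]
The fraction is at most $C_0^{-1}+\Lambda^{-1}\log(1+\Lambda)$, and $\Lambda\ge C_0\log2$. For $C_0$ large and $T_0$ small, the last term is thus at most $\|u\|/2$.
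\end{proof}

We next introduce the centered penalization. Fix $x_0\in\oD$ and let $z_t=S_tx_0$. Then $|z_t|\le|x_0|$. On bounded time intervals $|\dot z_t|\le C/t$, because $|\dot z|$ is nonincreasing and integrable. For $t>0$ put
\[
\cA(t,x)=A(z_t+x)+\dot z_t .
\]
This operator is maximal monotone in $x$, and $0\in\cA(t,0)$. Its Yosida approximation is
\[
\cA_\eps(t,x)=A_\eps(z_t-\eps\dot z_t+x)+\dot z_t,\qquad 0<\eps\le\tfrac12 .
\]
In particular $\cA_\eps(t,0)=0$, and
\begin{equation}\label{P1}
x\cdot\cA_\eps(t,x)\ge0,\qquad\eps|\cA_\eps(t,x)|\le|x|,\qquad|\cA_\eps(t,x)-\dot z_t-A_\eps(z_t+x)|\le|\dot z_t| .
\end{equation}
Apply \eqref{coercive} to $y=z_t+x-\eps\cA_\eps(t,x)$ and $y^*=\cA_\eps(t,x)-\dot z_t$. Since $|y|\le|x|+|x_0|$, we get
\begin{equation}\label{P2}
r_0|\cA_\eps(t,x)|\le(z_t+x)\cdot\cA_\eps(t,x)+(m_0+|\dot z_t|)(|x|+|x_0|+r_0).
\end{equation}

\begin{proposition}\label{prop:penal}
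Let $w$ be continuous with $w_0=0$, and let
\[
Y_t=w_t-\int_0^t\cA_\eps(s,Y_s)\,ds,\qquad\ell_t=\int_0^t|\cA_\eps(s,Y_s)|\,ds,\qquad\mathcal R=\sup_{0<t\le1}\eps|\cA_\eps(t,Y_t)| .
\]
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item For each $\delta>0$ there is $\delta_1\in(0,\delta]$, independent of $\eps$ and $w$, such that $t\le\delta_1$ and $\sup_{[0,t]}|w|\le\delta_1$ imply $\ell_t+\sup_{[0,t]}|Y|\le\delta$.
\item If $w_t=\int_0^tf_s\,ds+\int_0^t\Sigma_s\,dB_s$, with $f,\Sigma$ progressively measurable and bounded by $K$, then
\[
\E\sup_{t\le1}|Y_t|^2+\E\ell_1\le C,\qquad\E\mathcal R\le C\eps^{1/8}.
\]
\end{enumerate}
The constants depend only on $A,x_0,K$ and the dimensions.
\end{proposition}

\begin{proof}
(1) Let $t\le1$ and $\varphi=w-Y$. Put $W=\sup_{[0,t]}|w|$ and $\omega(t)=\int_0^t(m_0+|\dot z_s|)\,ds$. For $s\le t$,
\[
\tfrac12|\varphi_s|^2+\int_0^sY\cdot d\varphi=\int_0^sw\cdot d\varphi\le W\ell_t .
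\]
Both terms on the left are nonnegative. Hence $\int_0^tY\cdot d\varphi\le W\ell_t$ and $\sup_{[0,t]}|\varphi|\le\sqrt{2W\ell_t}$. Integration by parts gives $|\int_0^tz\cdot d\varphi|\le C\sqrt{W\ell_t}$. If $W\le\min(1,r_0/2)$, integrating \eqref{P2} yields
\[
r_0\ell_t\le\tfrac12r_0\ell_t+C\sqrt{W\ell_t}+C\omega(t).
\]
So $\ell_t\le C(W+\omega(t))$. Since $|Y|\le W+\ell_t$ on $[0,t]$ and $\omega(t)\to0$ as $t\to0$, assertion (1) follows.

(2) Suppose that $V_s=0$ and $dV=(g-k)\,dt+\Sigma\,dB$, where $V\cdot k\ge0$ and $|g_t|\le\bar g(t)$ with $\bar g$ deterministic. It\^o's formula for $|V|^2$, followed by the Burkholder--Davis--Gundy (BDG) and Young inequalities, gives
\begin{equation}\label{dissip}
\Big\|\sup_{[s,s']}|V|\Big\|_{L^p}\le C_p\Big(\sqrt{s'-s}+\int_s^{s'}\bar g(t)\,dt\Big),\qquad p\ge2 .
\end{equation}
By \eqref{P1} this applies to $Y$, and it bounds all moments of $\sup_{t\le1}|Y_t|$. Let $X=z+Y$, so that
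\[
dX=\big(f+\dot z-\cA_\eps(t,Y)\big)\,dt+\Sigma\,dB .
\]
It\^o's formula for $|X|^2$ gives $\E\int_0^1X_t\cdot\cA_\eps(t,Y_t)\,dt\le C$. Then \eqref{P2} gives $\E\ell_1\le C$.

To estimate $\mathcal R$, put $h=\sqrt\eps$. By \eqref{P1} and \eqref{dissip}, the supremum of $\eps|\cA_\eps(t,Y_t)|$ over $t\le2\sqrt h$ has $L^4$ norm at most $Ch^{1/4}$.

Now fix $s\in[\sqrt h,1]$, and let $\dot y=-A_\eps y$ with $y_s=X_s$. By \eqref{P1}, the process $V=X-y$ has the above form, with $k=A_\eps X-A_\eps y$ and $\bar g=K+|\dot z|$. Since $|\dot z_t|\le C/\sqrt h$ for $t\ge s$, we have
\[
\Big\|\sup_{[s,s+2h]}|V|\Big\|_{L^4}\le C\sqrt h .
\]
Both $|y_t|$ and $|A_\eps y_t|$ are nonincreasing. By \eqref{coercive}, $\int_s^{s+h}|A_\eps y_t|\,dt\le C(1+|X_s|^2)$. For $t\in[s+h,s+2h]$ it follows that
\[
\eps|\cA_\eps(t,Y_t)|\le2\eps|\dot z_t|+|V_t|+\eps|A_\eps y_t|\le|V_t|+Ch(1+|X_s|^2).
\]
The supremum over this interval therefore has $L^4$ norm at most $C\sqrt h$. At most $2/h$ such intervals cover $[2\sqrt h,1]$. Hence
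\[
\|\mathcal R\|_{L^4}\le Ch^{1/4}+Ch^{-1/4}\sqrt h\le C\eps^{1/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:svi}]
In Steps 1--5 we assume that \eqref{bounds} holds everywhere with a single constant $K$.

\step{1} \emph{Existence and uniqueness in law.} The function $\theta=\sigma^\top(\sigma\sigma^\top)^{-1}b$ is bounded. Let $(\widetilde X,\widetilde\phi)$ be the solution with $b=0$, given by Theorem \ref{thm:cepa}. By Girsanov's theorem, \eqref{svi} has a weak solution, and on $[0,T]$ every solution satisfies
\begin{equation}\label{girsanov}
\E F(X,B)=\E\Big[F\Big(\widetilde X,\,B-\int_0^\cdot\theta(t,\widetilde X_t)\,dt\Big)\,\mathcal E\Big(\int_0^\cdot\theta(t,\widetilde X_t)\cdot dB_t\Big)_T\Big]
\end{equation}
for bounded Borel $F$. Here $\mathcal E$ is the stochastic exponential.

In Steps 2--4 we fix $X_0=x_0\in\oD$ and work on $[0,1]$. We use $z$ and $\cA$ as above, and put $b_z(t,x)=b(t,z_t+x)$ and $\sigma_z(t,x)=\sigma(t,z_t+x)$.

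\step{2} \emph{A smooth family and its limit in law.} Let $\chi$ be a smooth probability density supported in the unit ball, and let $\chi_r(x)=r^{-d}\chi(x/r)$. With convolution in $x$, define
\[
b^\eps=b_z*\chi_{\eps^2},\qquad\sigma^\eps=\sigma_z*\chi_{\eps^2},\qquad\cA^\eps=\cA_\eps*\chi_{\eps^2}.
\]
Then $|\sigma^\eps-\sigma_z|\le K\eps^2$ and $|\cA^\eps-\cA_\eps|\le\eps$. We take $\eps\le\eps_0$, with $\eps_0\le1/2$ so small that $\sigma^\eps(\sigma^\eps)^\top\ge(4K)^{-1}I$. Let $Y^\eps$ be the strong solution of
\[
Y^\eps_t=\int_0^t(b^\eps-\cA^\eps)(s,Y^\eps_s)\,ds+M^\eps_t,\qquad M^\eps_t=\int_0^t\sigma^\eps(s,Y^\eps_s)\,dB_s .
\]
Proposition \ref{prop:penal} applies to $Y^\eps$, with the bounded drift $f=b^\eps+\cA_\eps-\cA^\eps$. We claim that for any solution $X$ started at $x_0$,
\begin{equation}\label{inlaw}
(Y^\eps,B)\longrightarrow(X-z,B)\quad\text{in law as }\eps\to0 .
\end{equation}

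Let $\widetilde Y^\eps$ solve the smooth equation with $b^\eps$ omitted, and let $\widetilde{\mathcal R}^\eps$ be the corresponding variable of Proposition \ref{prop:penal}. Put
\[
\widetilde Y=\widetilde X-z,\qquad\widetilde\varphi=\widetilde\phi+z-x_0,\qquad\Delta=\widetilde Y-\widetilde Y^\eps,\qquad q_t=\cA_\eps(t,\widetilde Y^\eps_t).
\]
We have $q_t-\dot z_t\in A(z_t+\widetilde Y^\eps_t-\eps q_t)$. Remark \ref{rem:paths} gives $(\Delta+\eps q)\cdot(d\widetilde\varphi-q\,dt)\ge0$, and hence
\[
\Delta\cdot(d\widetilde\varphi-q\,dt)\ge-\widetilde{\mathcal R}^\eps\,d|\widetilde\varphi| .
\]
Stop when the variation of $\widetilde\varphi$ reaches a level $j$. It\^o's formula, the BDG inequality and Gr\"onwall's lemma bound $\E\sup|\Delta|^2$ up to that time by $C(j\,\E\widetilde{\mathcal R}^\eps+\eps^2)$. Thus $\widetilde Y^\eps\to\widetilde Y$ uniformly on $[0,1]$, in probability.

By Proposition \ref{prop:penal}(2), Theorem \ref{thm:krylov} applies to $\widetilde Y^\eps$ uniformly in $\eps$. It also applies to $\widetilde Y$, after $\widetilde\varphi$ is stopped as above. Moreover $b^\eps\to b_z$ in $L^{d+1}_{\rm loc}$. Approximating $b_z$ in $L^{d+1}_{\rm loc}$ by bounded continuous functions, we conclude that
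\[
b^\eps(t,\widetilde Y^\eps_t)\to b_z(t,\widetilde Y_t)\quad\text{in }dt\otimes\Pp\text{-measure}.
\]
The law of $(Y^\eps,B)$ is given by the analogue of \eqref{girsanov}, with $\widetilde Y^\eps$ in place of $\widetilde X$. The corresponding Girsanov integrands are uniformly bounded and converge in measure to $\theta(t,\widetilde X_t)$. So the shifts converge in probability and the densities converge in $L^1$. This proves \eqref{inlaw}.

\step{3} \emph{The derivative with respect to the scale.} We first check that $\cA^\eps$ is smooth in $\eps$, suppressing $t$ in the notation. For $|\lambda-\eps|<\eps$, the map $y\mapsto y+(\lambda-\eps)\cA_\eps(y)$ is a bi-Lipschitz bijection with positive Jacobian. By \eqref{resolvent},
\[
(\cA_\lambda*\chi_r)(x)=\int\cA_\eps(y)\,\chi_r\big(x-y-(\lambda-\eps)\cA_\eps(y)\big)\det\big(I+(\lambda-\eps)\nabla\cA_\eps(y)\big)\,dy .
\]
This is smooth in $(\lambda,r,x)$. Its derivatives grow at most polynomially in $x$, uniformly in $t$ and locally uniformly in $(\lambda,r)$. The coefficients of the equation for $Y^\eps$ are also globally Lipschitz in $x$, locally uniformly in $\eps$. By the standard theory of equations with a parameter \citep[Section 4.6]{Kunita}, we may take $\eps\mapsto(Y^\eps,M^\eps)$ to be continuously differentiable in the uniform norm. Write $\partial_*=\eps\,\partial/\partial\eps$ and $\xi=\partial_*Y^\eps$. Then $\xi_0=0$ and
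\begin{equation}\label{xi}
d\xi=\big(\nabla b^\eps\xi+\partial_*b^\eps-\nabla\cA^\eps\xi-\partial_*\cA^\eps\big)dt+\sum_k\big(\nabla\sigma^\eps_k\xi+\partial_*\sigma^\eps_k\big)dB^k .
\end{equation}
Here $\sigma^\eps_k$ is the $k$th column of $\sigma^\eps$, and the coefficients are evaluated at $(t,Y^\eps_t)$.

We estimate the three forcing terms. First, $|\partial_*\sigma^\eps|\le2K\eps^2$. Second,
\[
\partial_*b^\eps=\eps^2\sum_j\partial_jg_j,\qquad g_j(t,x)=-2\int b_z(t,x-\eps^2y)\,y_j\chi(y)\,dy,
\]
with $|g_j|\le2K$ and $|\nabla g_j|\le C\eps^{-2}$. Third, $\partial_*\cA^\eps$ differs by at most $2\eps$ from
\[
\mathcal D:=\eps\,\partial_\lambda(\cA_\lambda*\chi_{\eps^2})\big|_{\lambda=\eps}.
\]
By \eqref{resolvent}, $|\mathcal D|\le|\cA_\eps|*\chi_{\eps^2}$. Now fix $p\in\R^d$ and $\alpha\in\R$. Apply \eqref{shear} to $\cA(t,\cdot)$ with $x=x'+sp$ and $\lambda=\eps(1+s\alpha)$. Convolve with $\chi_{\eps^2}$, divide by $s^2$, and let $s\to0$. The result is
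\begin{equation}\label{sign}
p\cdot(\nabla\cA^\eps p+\alpha\mathcal D)\ge-\frac{\eps\alpha^2}4\,|\cA_\eps|^2*\chi_{\eps^2}\ge-\frac{\eps\alpha^2}4\big(|\cA^\eps|+2\eps\big)^2 .
\end{equation}

For a constant $\eta\in[\eps,1]$, set $Z=(\xi,\eta)\in\R^{d+1}$. Then $(Y^\eps,Z)$ solves a system of the form \eqref{linear}, with $v=b^\eps-\cA^\eps$, diffusion coefficient $\sigma^\eps$, and
\[
G_j=\begin{pmatrix}b^\eps e_j^\top&\eps^2g_j/\eta\\0&0\end{pmatrix},\quad
H=-\begin{pmatrix}\nabla\cA^\eps&\partial_*\cA^\eps/\eta\\0&0\end{pmatrix},\quad
\gamma_k=\begin{pmatrix}\nabla\sigma^\eps_k&\partial_*\sigma^\eps_k/\eta\\0&0\end{pmatrix}.
\]
By \eqref{sign}, we have $\zeta\cdot H\zeta\le\kappa|\zeta|^2$ with
\[
\kappa=2+\eps|\cA^\eps|^2/\eta^2 .
\]
Multiply $v$, $H$ and $\kappa$ by a smooth cutoff with values in $[0,1]$, equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$. This does not change the solution before $Y^\eps$ leaves the unit ball. After the cutoff all coefficients are regular, and
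\[
|v|+\sum_j|\nabla G_j|+|H|+\kappa\le C\eps^{-3}.
\]
Decreasing $\eps_0$, we may apply Proposition \ref{prop:linear} with $\varrho=\eps^{-4}$. The resulting constants $C_0$ and $T_0$ depend only on $d,m,K$.

Set $\delta=1/(256C_0)$ and take $\delta_1$ from Proposition \ref{prop:penal}(1). Let $\delta_2=\min\{T_0,\delta_1/(K+2)\}$, and define
\[
\tau^\eps=\delta_2\wedge\inf\{t:|M^\eps_t|\ge\delta_2\},\qquad
\Gamma^\eps=\eps\int_0^{\tau^\eps}|\cA^\eps(t,Y^\eps_t)|^2dt,\qquad
\Xi^\eps=\Big(\int_0^{\tau^\eps}|\xi_t|^2dt\Big)^{1/2}.
\]
Proposition \ref{prop:penal}(1) shows that $|Y^\eps|\le\delta$ on $[0,\tau^\eps]$. It also shows that the integrals of $\langle v\rangle$ and of $|\cA^\eps|$ along $Y^\eps$ over this interval are at most $2\delta$. With \eqref{P1} and Proposition \ref{prop:penal}(2), this gives
\[
\Gamma^\eps\le1,\qquad\E\Gamma^\eps\le C\eps^{1/8}.
\]
On $\{t\le\tau^\eps,\ \Gamma^\eps\le\eta^2\}$, the exponential weight in Proposition \ref{prop:linear} at time $t$ is at least
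\[
e^{-6}\varrho^{-2C_0\delta}=e^{-6}\eps^{1/32}.
\]
Since $|Z_0|=\eta$, integration in $t$ yields
\[
\E\big[(\Xi^\eps)^2;\ \Gamma^\eps\le\eta^2\big]\le C\eta^2\eps^{-1/32},\qquad\eta\in[\eps,1].
\]
Taking $\eta=1$ gives $\E(\Xi^\eps)^2\le C\eps^{-1/32}$. Next take $\eta=\eps^{1/32}$, for which $\Pp(\Gamma^\eps>\eta^2)\le C\eps^{1/16}$. The Cauchy--Schwarz inequality on $\{\Gamma^\eps\le\eta^2\}$ and on its complement gives $\E\Xi^\eps\le C\eps^{1/64}$.

The process $\partial_*M^\eps$ is the martingale term in \eqref{xi}. By the BDG inequality, $\E\sup_{t\le\tau^\eps}|\partial_*M^\eps_t|\le C(\E\Xi^\eps+\eps^2)$. We have proved
\begin{equation}\label{theta}
\E\Theta^\eps\le C\eps^{1/64},\qquad\text{where }\Theta^\eps:=\Xi^\eps+\sup_{t\le\tau^\eps}|\partial_*M^\eps_t| .
\end{equation}

\step{4} \emph{Almost sure convergence on a random interval.} By \eqref{theta} and Fubini's theorem, $\int_0^{\eps_0}\Theta^\eps\,d\eps/\eps<\infty$ almost surely. Let $\eps_1$ be the largest number of the form $2^{-j}\eps_0$, $j\ge0$, such that
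\[
\int_0^{\eps_1}\Theta^\eps\,\frac{d\eps}\eps<\frac{\delta_2}2 .
\]
Put $\tau=\delta_2\wedge\inf\{t:|M^{\eps_1}_t|\ge\delta_2/2\}$. Then $\tau>0$, and $\tau$ is a measurable function of $B$. It need not be a stopping time.

We claim that $\sup_{[0,\tau]}|M^\eps|<\delta_2$ for every $\eps\le\eps_1$. If not, continuity in $\eps$ provides a largest $\eps_2<\eps_1$ at which this fails. For $\eps\in(\eps_2,\eps_1]$ we have $\tau^\eps\ge\tau$. Therefore
\[
\sup_{[0,\tau]}|M^{\eps_2}|\le\sup_{[0,\tau]}|M^{\eps_1}|+\int_{\eps_2}^{\eps_1}\Theta^\eps\,\frac{d\eps}\eps<\delta_2,
\]
a contradiction.

Thus $\tau^\eps\ge\tau$ for all $\eps\le\eps_1$. For $\eps'<\eps''\le\eps_1$ it follows that
\[
\|Y^{\eps'}-Y^{\eps''}\|_{L^2(0,\tau)}\le\int_{\eps'}^{\eps''}\Theta^\eps\,\frac{d\eps}\eps .
\]
Hence $Y^\eps$ converges almost surely in $L^2(0,\tau)$ to a limit $Y^*(B)$, which is a measurable function of $B$. Apply \eqref{inlaw} and Lemma \ref{lem:stable} to
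\[
F(y,B)=1\wedge\|y-Y^*(B)\|_{L^2(0,\tau(B))}.
\]
We find that every solution $X$ started at $x_0$ satisfies $X-z=Y^*(B)$ almost everywhere on $[0,\tau(B)]$. By continuity, two solutions from $x_0$ with the same Brownian motion agree on an interval of positive length, almost surely.

\step{5} \emph{Pathwise uniqueness.} Let $X$ and $X'$ be solutions with the same initial value and the same Brownian motion. Let $\rho=\inf\{t:X_t\ne X'_t\}$. Pass to the canonical space of the two solutions and $B$, and take a regular conditional distribution given the past at time $\rho$. On $\{\rho<\infty\}$, the processes shifted by $\rho$ are then two solutions from one deterministic point. Their coefficients are shifted in time and still satisfy \eqref{bounds}. By Step 4 they agree for a positive length of time, contrary to the definition of $\rho$. Hence $\rho=\infty$ almost surely. The equation then gives $\phi=\phi'$.

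Together with Step 1, the Yamada--Watanabe principle, in the general form of \citet{Kurtz}, gives a strong solution and the map $\Phi$.

\step{6} \emph{Localization.} Let $\pi_R$ be the projection onto $\{|x|\le R\}$. The coefficients $b(t\wedge R,\pi_Rx)$ and $\sigma(t\wedge R,\pi_Rx)$ satisfy \eqref{bounds} everywhere, so they determine a unique strong solution $X^R$. Stop a solution of \eqref{svi} at time $R$ or on leaving the ball, and continue it as a solution of the truncated equation. It must agree with $X^R$ up to that stopping time. This proves pathwise uniqueness. It also shows that the $X^R$ define a strong solution up to an explosion time.

Since $0\in A(0)$, we have $X\cdot d\phi\ge0$. By Assumption \ref{ass:svi}(2), the process $e^{-K_Tt}(1+|X_t|^2)$ is a local supermartingale on $[0,T]$ before explosion. Hence
\begin{equation}\label{tail}
\Pp\Big(\sup_{t\le T}|X_t|\ge R\,\Big|\,X_0\Big)\le C_T(1+|X_0|^2)R^{-2},
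\end{equation}
and explosion does not occur.
\end{proof}

\subsection{Well-posedness of the MVSVI}\label{sec:mv}
A solution of \eqref{mvsvi} is a solution of \eqref{svi} with drift $b(t,x,\mu_t)$, where $\mu_t$ is the law of $X_t$.

\begin{assumption}\label{ass:mv}
The drift has the form
\[
b(t,x,\mu)=\widehat b\Big(t,x,\int k(t,x,y)\,\mu(dy)\Big).
\]
The kernel $k$ is bounded and Borel, with values in a Euclidean space. The function $\widehat b$ is Borel and is Lipschitz in its last argument, uniformly in $(t,x)$. The triple $(A,\widehat b(\cdot,\cdot,0),\sigma)$ satisfies Assumption \ref{ass:svi}, and $\sigma\sigma^\top\ge K^{-1}I$ everywhere.
\end{assumption}

The drift may thus be discontinuous and of superlinear growth in $x$.

\begin{theorem}\label{thm:mv}
Under Assumption \ref{ass:mv}, for every initial value in $\oD$, equation \eqref{mvsvi} has a strong solution. It is unique both pathwise and in law.
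\end{theorem}

\begin{proof}
We follow the fixed point argument in total variation of \citet{Lacker}. Fix $T$. Let $P$ be a law on $C([0,T];\R^d)$ with marginals $P_t$. The drift $b(t,x,P_t)$ differs from $\widehat b(t,x,0)$ by a bounded Borel function. By Theorem \ref{thm:svi}, the SVI with this drift has a unique strong solution. Denote its law by $\Psi(P)$.

Write $\|\cdot\|_t$ for the total variation norm on paths up to time $t$. The drifts for $P$ and $P'$ differ at time $t$ by at most $C\|P-P'\|_t$, and $\sigma^\top(\sigma\sigma^\top)^{-1}$ is bounded. Girsanov's theorem and Pinsker's inequality give
\[
\|\Psi(P)-\Psi(P')\|_t^2\le C\int_0^t\|P-P'\|_s^2\,ds .
\]
A power of $\Psi$ is therefore a contraction, and $\Psi$ has exactly one fixed point. The solutions of \eqref{mvsvi} are precisely the solutions of the SVI associated with that fixed point. Theorem \ref{thm:svi} completes the proof.
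\end{proof}

\section{Propagation of chaos}\label{sec:poc}
Let $(X^i_0)_{i\ge1}$ be independent and identically distributed in $\oD$. Let $(B^i)_{i\ge1}$ be independent Brownian motions, independent of the initial values. We take $X^{N,i}_0=X^i_0$ in \eqref{particles}, and $\overline X^i$ is the solution of \eqref{mvsvi} determined by $(X^i_0,B^i)$.

\begin{theorem}\label{thm:particles}
Under Assumption \ref{ass:mv}, system \eqref{particles} has a pathwise unique strong solution for every $N$.
\end{theorem}

\begin{proof}
The operator $(x^1,\dots,x^N)\mapsto A(x^1)\times\dots\times A(x^N)$ is maximal monotone on $\R^{Nd}$, and the origin is interior to its domain. The drift and the block diagonal diffusion coefficient of \eqref{particles} satisfy Assumption \ref{ass:svi} on $\R^{Nd}$. Theorem \ref{thm:svi} applies.
\end{proof}

\begin{theorem}\label{thm:poc}
Suppose that Assumption \ref{ass:mv} holds and $\E|X^1_0|^2<\infty$. Fix $T>0$ and $i\ge1$.
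\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item As $N\to\infty$, $\ \E\sup_{t\le T}|X^{N,i}_t-\overline X^i_t|\to0$.
\item If $\sigma=I$ and $A=\partial\psi$ has bounded domain, then
\[
\sup_{t\le T}\E|X^{N,i}_t-\overline X^i_t|\le CN^{-1/2}.
\]
\end{enumerate}
\end{theorem}

Part (2) needs a stability estimate with no loss. In the next lemma and proposition we assume that $\sigma=I$ and that $A=\partial\psi$ has bounded domain. Let $V_\eps$ be the Moreau envelope of $\psi$, whose gradient is $A_\eps$, convolved with $\chi_{\eps^2}$. It satisfies the hypotheses of Theorem \ref{thm:hwi}, and $|\nabla V_\eps-A_\eps|\le\eps$. Let $p^\eps_t(x,y)$ be the transition density of $L^\eps=\frac12\Delta-\nabla V_\eps\cdot\nabla$.

\begin{lemma}\label{lem:bv}
We have
\[
\lim_{T\to0}\ \limsup_{\eps\to0}\ \sup_{x\in\oD}\int_0^T\!\!\int|\nabla_yp^\eps_t(x,y)|\,dy\,dt=0 .
\]
\end{lemma}

\begin{proof}
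Fix $x\in\oD$ and $T\le1$, and write $p_t=p^\eps_t(x,\cdot)$. Let $X$ be the diffusion with generator $L^\eps$ started at $x$. Let $\dot y=-\nabla V_\eps(y)$ with $y_0=x$. Monotonicity gives $\E|X_t-y_t|^2\le td$. Put $\omega=\sqrt T+|y_T-x|$.

Inequality \eqref{coercive} holds for $\nabla V_\eps$, with $m_0+1$ in place of $m_0$. Differentiate $|y|^2$ and $|X|^2$, and use $|x|^2-|x'|^2\le2|x||x-x'|$. This gives
\begin{equation}\label{var}
\int_0^T|\dot y_t|\,dt+\E\int_0^T|\nabla V_\eps(X_t)|\,dt\le C\omega .
\end{equation}

With $\mathcal I$ as in Theorem \ref{thm:hwi}, put
\[
t_j=2^{-j}T,\qquad\alpha_j=t_j\sqrt{\mathcal I(t_j)},\qquad d_j=W_2(p_{t_{j+1}},p_{t_j}).
\]
Then $d_j\le C\sqrt{t_j}+|y_{t_j}-y_{t_{j+1}}|$, so $\sum_jd_j\le C\omega$ by \eqref{var}. Theorem \ref{thm:hwi} on $[t_{j+1},t_j]$ gives $\alpha_j^2\le8d_j\alpha_{j+1}$. Hence
\[
\alpha_j\le\tfrac12\alpha_{j+1}+4d_j .
\]
For fixed $\eps$ and $x$ the sequence $(\alpha_j)$ is bounded. Iterating and summing, we get $\sum_j\alpha_j\le8\sum_jd_j$. Since $\mathcal I$ is nonincreasing,
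\[
\int_0^T\sqrt{\mathcal I(t)}\,dt\le\sum_{j\ge1}\alpha_j\le C\omega .
\]
Also $\int|\nabla p_t|\,dy\le\sqrt{\mathcal I(t)}+2\E|\nabla V_\eps(X_t)|$. By \eqref{var}, the integral in the statement is at most $C\omega$.

Finally, $y_T\to S_Tx$ as $\eps\to0$, and $S_Tx\to x$ as $T\to0$. Both limits are uniform on the compact set $\oD$, because all these flows are $1$-Lipschitz in $x$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $b$ be Borel with $|b|\le K$ on $[0,T]\times\oD$, and let $\Phi$ be the solution map of \eqref{svi}. For every progressively measurable $h$ with $|h|\le K$,
\[
\sup_{t\le T}\E\Big|\Phi_t\Big(X_0,B+\int_0^\cdot h_s\,ds\Big)-\Phi_t(X_0,B)\Big|\le C\Big(\E\int_0^T|h_s|^2ds\Big)^{1/2},
\]
where $C$ depends only on $\psi,d,K,T$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Suppose first that $b$ is regular and vanishes outside $\oD$, and replace $\partial\psi$ by $\nabla V_\eps$. Let $X$ be the solution, and let $J_{t,s}$ solve
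\[
\partial_tJ_{t,s}=(\nabla b-\nabla^2V_\eps)(t,X_t)\,J_{t,s},\qquad J_{s,s}=I .
\]
We show that $\E|J_{t,s}|^4\le C$ for $s\le t\le T$ and small $\eps$.

For $p\in\R^d$, the tensor $Z_t=J_{t,s}p\otimes J_{t,s}p$ solves \eqref{linear} with $n=d^2$, $\gamma_k=0$, $v=b-\nabla V_\eps$, and
\[
G_j=be_j^\top\otimes I+I\otimes be_j^\top,\qquad H=-\nabla^2V_\eps\otimes I-I\otimes\nabla^2V_\eps\le0 .
\]
On an interval $[t_0,t_0+T_1]$, define $Q$, $u$ and $F$ as in the proof of Proposition \ref{prop:linear}, now with $c=\kappa=0$. The function $Q$ is regular, since the derivatives of $v$ are bounded. The computation leading to \eqref{scalar} uses no bound on $v$ or $H$. Absorbing $|b\cdot\nabla u|\le2K|Q||\nabla Q|$ into its first term, we obtain
\[
(\partial_t+L^\eps)u\ge-Cu-4\dv F,\qquad\|F\|\le C\|u\|.
\]
The field $F$ vanishes outside $\oD$. Apply It\^o's formula along the $L^\eps$-diffusion, use the strong Markov property at its entrance time into $\oD$, and integrate by parts. This gives
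\[
\|u\|\le n+C\|u\|\Big(T_1+\sup_{x\in\oD}\int_0^{T_1}\!\!\int|\nabla_yp^\eps_t(x,y)|\,dy\,dt\Big).
\]
By Lemma \ref{lem:bv}, there is $T_1=T_1(\psi,d,K)>0$ such that $\|u\|\le2n$ for all small $\eps$. Iterating with the Markov property proves the bound on $J$.

\step{2} For these smooth coefficients the solution map is defined path by path. For $r\in[0,1]$ put $B^r=B+r\int_0^\cdot h_s\,ds$. Then
\[
\frac{\partial}{\partial r}\Phi_t(X_0,B^r)=\int_0^tJ_{t,s}(X_0,B^r)\,h_s\,ds .
\]
By Girsanov's theorem, the law of $(X_0,B^r)$ has a density with respect to that of $(X_0,B)$, with $L^2$ norm at most $e^{K^2T/2}$. Step 1 therefore gives $\E|J_{t,s}(X_0,B^r)|^2\le C$. The Cauchy--Schwarz inequality and integration in $r$ prove the assertion in the smooth case.

\step{3} We pass to the limit twice. The law of $(X_0,B^1)$ is absolutely continuous with respect to that of $(X_0,B)$. So convergence in probability of solution maps at $(X_0,B)$ implies the same at $(X_0,B^1)$, and Fatou's lemma preserves the estimate.

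First let $\eps\to0$ with $b$ regular. The solutions converge by Theorem \ref{thm:cepa} and the bound $|\nabla V_\eps-A_\eps|\le\eps$.

For general $b$, choose regular $b_j$ that vanish outside $\oD$, satisfy $|b_j|\le K$, and converge to $b$ almost everywhere on $[0,T]\times\oD$. This is possible because the boundary of a convex set is Lebesgue null. By Theorem \ref{thm:krylov}, the occupation measure of $\widetilde X$ is absolutely continuous. Formula \eqref{girsanov} then shows that the solutions for $b_j$ converge in law, jointly with $(X_0,B)$, to the solution for $b$. The limit is a function of $(X_0,B)$ by Theorem \ref{thm:svi}. Lemma \ref{lem:stable} gives convergence in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poc}]
\textbf{Step 1.} We begin with the entropy estimate of \citet{JW}, in the path space form used by \citet{HRZ}. Let $\mu_t$ be the law of $\overline X^i_t$. Let $\Phi$ be the solution map of the SVI with drift $b(t,x,\mu_t)$, so that $\overline X^i=\Phi(X^i_0,B^i)$. Put
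\begin{gather*}
h^i_t=\big(\sigma^\top(\sigma\sigma^\top)^{-1}\big)(t,X^{N,i}_t)\big[b(t,X^{N,i}_t,\mu^N_t)-b(t,X^{N,i}_t,\mu_t)\big],\\
\widehat B^i=B^i+\int_0^\cdot h^i_t\,dt .
\end{gather*}
The $h^i$ are bounded uniformly in $N$. Let $\Qq$ be the Girsanov measure under which $\widehat B^1,\dots,\widehat B^N$ are independent Brownian motions on $[0,T]$. Under $\Qq$, the $i$th particle solves the SVI with drift $b(t,x,\mu_t)$ and noise $\widehat B^i$. By Theorem \ref{thm:svi},
\begin{equation}\label{repr}
X^{N,i}=\Phi(X^i_0,\widehat B^i).
\end{equation}
In particular, under $\Qq$ the particles are independent, with marginals $\mu_t$.

Conditionally on $X^{N,i}_t$, the variables $k(t,X^{N,i}_t,X^{N,j}_t)$, $j\ne i$, are independent and bounded under $\Qq$. Hoeffding's inequality provides $\alpha>0$, independent of $N$ and $t$, such that $\E_\Qq\exp(\alpha N|h^i_t|^2)\le2$. By convexity, $\E_\Qq\exp(\alpha\sum_i|h^i_t|^2)\le2$.

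The relative entropy of $\Pp$ with respect to $\Qq$ up to time $t$ is
\[
\mathcal H_t=\frac12\sum_i\E\int_0^t|h^i_s|^2ds .
\]
The variational formula for entropy gives $\alpha\sum_i\E|h^i_t|^2\le\mathcal H_t+\log2$. Gr\"onwall's lemma yields $\mathcal H_T\le C$. By exchangeability,
\begin{equation}\label{small}
\E\int_0^T|h^i_t|^2dt\le C/N .
\end{equation}
Entropy relative to a product measure is superadditive. With Pinsker's inequality, this shows that the laws of $(X^i_0,\widehat B^i)$ and $(X^i_0,B^i)$ under $\Pp$ are within $CN^{-1/2}$ in total variation.

\step{2} Given $\delta>0$, Lusin's theorem provides a compact set on which $\Phi$ is uniformly continuous and which contains $(X^i_0,B^i)$ with probability at least $1-\delta$. By Step 1, both $(X^i_0,B^i)$ and $(X^i_0,\widehat B^i)$ lie in this set with probability at least $1-2\delta-CN^{-1/2}$. By \eqref{small}, $\sup_{t\le T}|\widehat B^i_t-B^i_t|\to0$ in probability. Hence \eqref{repr} gives
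\[
\sup_{t\le T}|X^{N,i}_t-\overline X^i_t|\to0\quad\text{in probability}.
\]
The argument for \eqref{tail} applies to each particle, uniformly in $N$. The suprema are therefore uniformly integrable, which proves (1).

Under the hypotheses of (2), the drift $b(t,x,\mu_t)$ is bounded on $[0,T]\times\oD$. Proposition \ref{prop:stab}, together with \eqref{repr} and \eqref{small}, gives the rate $N^{-1/2}$.
\end{proof}

\end{document}
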